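\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\allowdisplaybreaks[1]

\title{$C^\ast$-algebras of $q$-L\'{e}vy processes}
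\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich proved that for $q \neq 0$, the von Neumann algebra of a non-Gaussian $q$-L\'{e}vy process has no normal tracial states. We study the norm closed algebra of such a process. First, we show that it is simple and purely infinite. Next, we show that it is nuclear exactly when the process has no Gaussian component. In that case we identify the algebra generated at rational times. It does not depend on $q$: it is the Cuntz algebra $\mc{O}_\infty$ if the jump sizes together with zero form an interval, and one other Kirchberg algebra if they do not. Finally, we find the exact jump intensity up to which the algebra of a finite time interval has a trace.
\end{abstract}

\maketitle

\section{Introduction}
This paper is motivated by a dichotomy found by Anshelevich \cite{AnsLevy}. A $q$-L\'{e}vy process $\set{X(t)}$, introduced in \cite{AnsQCum}, is a family of operators on the $q$-Fock space of Bo\.{z}ejko and Speicher \cite{BozSpe}. It is determined by $q \in (-1,1)$ and a compactly supported probability measure $\nu$. The atom $\nu(\set{0})$ is the variance of its Gaussian component, and $x^{-2} d\nu(x)$ is the intensity of its jumps. If $q = 0$ or $\nu = \delta_0$, the vacuum state is a trace. In all other cases, it is shown in \cite{AnsLevy} that the von Neumann algebra generated by the process and its diagonal measures has no normal tracial states. The further structure of these algebras was left open there.

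We assume throughout that $q \neq 0$ and $\nu \neq \delta_0$. Our first result is that the $C^\ast$-algebra generated by the process is already simple and purely infinite. So no unital algebra of operators containing it has a tracial state, normal or not. Also, the vacuum vector, which by \cite{AnsLevy} is separating for polynomials in the process, is not separating for their norm closure.

Our second goal is to identify this $C^\ast$-algebra. It is always exact, and it is nuclear if and only if $\nu(\set{0}) = 0$. In the nuclear case, let time run over the rationals, so that the algebra is separable. Then, as $q$ and $\nu$ vary, exactly two algebras occur. If $\supp \nu \cup \set{0}$ is an interval, we get the Cuntz algebra $\mc{O}_\infty$. Otherwise we get the unital Kirchberg algebra which satisfies the universal coefficient theorem (UCT) and has
\[
(K_0, [1], K_1) \cong \Bigl( \bigoplus_{\mf{N}} \mf{Z}, \ (1, 0, 0, \ldots), \ 0 \Bigr).
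\]
These results are collected in Theorem~\ref{Thm:Main}. They hold for all $0 < \abs{q} < 1$.

The closest earlier work concerns algebras on the $q$-Fock space which are generated by creation and annihilation operators, or by their sums. The $q$-Gaussian $C^\ast$-algebras of two or more variables are simple \cite{BKS,AJW}, and Kumar, Lu and Wang \cite{KLW} proved that the non-tracial $q$-Araki-Woods $C^\ast$-algebras are simple and purely infinite. The algebra of finitely many creation operators was identified with the Cuntz-Toeplitz algebra by Dykema and Nica \cite{DN} for $\abs{q} < 0.44$, and by Kuzmin \cite{Kuzmin} for $\abs{q} < 1$; see also \cite{KN}. For $q=0$, the von Neumann algebras of processes with jumps were studied by Yang \cite{Yang}.

The gauge operators of a process with jumps are not norm limits of polynomials in creation and annihilation operators, and their products involve all permutations of the tensor factors. In Section~\ref{Sec:Toeplitz} we study a class of Toeplitz algebras containing such operators. The route through a gauge-invariant subalgebra, a crossed product and the Kirchberg-Phillips theorem is that of \cite{Kuzmin}, and its first two steps go back to Cuntz \cite{Cuntz}. We do not use the results of \cite{Kuzmin}; our analytic input is the uniform estimate in Lemma~\ref{Lemma:Concatenation}. In Section~\ref{Sec:Process} we show that the process generates one of these algebras, together with its Gaussian part. This relies on averaging over distant increments, a device used for $q$-Gaussians in \cite{BKS,BCKW,DingYang}.

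The appendix treats finite time intervals, where compound Poisson processes behave differently. The algebra of an interval has a tracial state if and only if the total jump intensity in that interval is at most $1/(1-q)$, a Gaussian component counting as infinite intensity.

\section{Operators on the $q$-Fock space}
Fix $0 < \abs{q} < 1$. All Hilbert spaces are separable, and inner products are linear in the second variable.

\subsection{Creation and annihilation operators}
Let $H$ be a Hilbert space. The group $\Sym(n)$ acts on $H^{\otimes n}$ by permuting the factors, with $\sigma_i$ exchanging the factors $i$ and $i+1$. Writing $i(\sigma)$ for the number of inversions, put
\[
P_n(z) = \sum_{\sigma \in \Sym(n)} z^{i(\sigma)} \sigma,
\qquad
R_n(z) = 1 + z \sigma_1 + \ldots + z^{n-1} \sigma_1 \sigma_2 \ldots \sigma_{n-1}.
\]
Then
\begin{equation}
\label{PR}
P_n(z) = (1 \otimes P_{n-1}(z)) R_n(z).
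\end{equation}
The operator $P_n = P_n(q)$ is positive and invertible \cite{BozSpe}. The symbol $H^{\otimes n}$ will refer to the usual inner product, and $\F_n$ to the same space with the inner product $\ip{\cdot}{P_n \cdot}$. The $q$-Fock space is $\F = \F(H) = \bigoplus_{n \geq 0} \F_n$, where $\F_0 = \mf{C} \Omega$, and $\phi$ is the vector state of $\Omega$.

The creation operator is $a^\ast(h) \psi = h \otimes \psi$, its adjoint is $a(h)$, and $s(h) = a(h) + a^\ast(h)$. By \cite{BozSpe},
\begin{equation}
\label{qCCR}
a(h) a^\ast(k) = \ip{h}{k} + q a^\ast(k) a(h),
\qquad
\norm{a(h)}^2 = \max \Bigl( 1, \frac{1}{1-q} \Bigr) \norm{h}^2.
\end{equation}

\begin{Lemma}
\label{Lemma:Powers}
For a unit vector $h$ and all $k \geq 1$,
\[
\prod_{j=1}^\infty (1 - \abs{q}^j) \leq (1-q)^k a(h)^k a^\ast(h)^k \leq \prod_{j=1}^\infty (1 + \abs{q}^j).
\]
\end{Lemma}

\begin{proof}
Let $Q = 1 - (1-q) a^\ast(h) a(h)$. By \eqref{qCCR}, $\norm{Q} \leq 1$, $(1-q) a(h) a^\ast(h) = 1 - qQ$, and $Q a^\ast(h) = q a^\ast(h) Q$. By induction, the middle term equals $\prod_{j=1}^k (1 - q^j Q)$.
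\end{proof}

\subsection{Concatenation of tensors}
The upper bound in the next lemma is standard, and the lower bound for $n=1$ is in \cite{DN,Bozejko}. We need a lower bound which depends on neither length.

\begin{Lemma}
\label{Lemma:Concatenation}
There is a constant $\kappa$, depending only on $q$, such that for all $n, m$,
\[
\kappa^{-1} P_n \otimes P_m \leq P_{n+m} \leq \kappa \, P_n \otimes P_m.
\]
\end{Lemma}

\begin{proof}
We work in the Banach algebra $\ell^1$ of the group of finitary permutations of $\mf{Z}$, with a complex parameter $\abs{z} \leq r < 1$.

First we recall Zagier's factorization \cite{Zagier}. Let $c_n = z^{n-1} \sigma_1 \ldots \sigma_{n-1}$. Since $c_n \sigma_i = \sigma_{i+1} c_n$ for $i \leq n-2$, we have $z \sigma_1 c_n R_{n-1}(z) = (R_n(z) - 1) c_n$, and so
\[
R_n(z) (1 - c_n) = (1 - z \sigma_1 c_n) R_{n-1}(z).
\]
Hence $R_n(z)$ is invertible, and
\begin{equation}
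\label{Zagier}
\norm{R_n(z)^{-1}} \leq \prod_{j=1}^\infty \frac{1 + r^j}{1 - r^{j+1}}.
\end{equation}

Number the $n+m$ tensor factors by $-n+1, \ldots, m$. Call a finitary permutation $w$ a shuffle if $w^{-1}$ is increasing on $\mf{Z}_{\leq 0}$ and on $\mf{Z}_{>0}$. Shuffles correspond to Young diagrams, in such a way that $i(w)$ is the number of boxes, and $w$ is supported in $[-n+1, m]$ exactly when its diagram fits in an $n \times m$ rectangle. Let $R(z) = \sum z^{i(w)} w$, the sum being over all shuffles, and let $R_{n,m}(z)$ be the sum over those supported in $[-n+1, m]$. The latter are the shortest representatives of the cosets of $\Sym(n) \times \Sym(m)$, so
\[
P_{n+m}(z) = (P_n(z) \otimes P_m(z)) R_{n,m}(z).
\]
The generating function of integer partitions converges in the unit disk. So $R$ is holomorphic there, and for $r < r_1 < 1$,
\begin{equation}
\label{Tail}
\norm{R(z) - R_{n,m}(z)} \leq C(r, r_1) \, r_1^{\min(n,m)}.
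\end{equation}
Applying \eqref{PR} $n$ times shows that $(P_n(z) \otimes 1) R_{n,m}(z)$ is a product of $n$ shifted copies of elements $R_j(z)$. Also $\norm{P_n(z)} \leq (1-r)^{-n}$, and the reflection $i \mapsto 1-i$ exchanges $R_{n,m}$ and $R_{m,n}$. So by \eqref{Zagier},
\begin{equation}
\label{Exponential}
\norm{R_{n,m}(z)^{-1}} \leq C(r)^{\min(n,m)}.
\end{equation}

We claim that $R(z)$ is invertible for all $\abs{z} < 1$. Let $r_0$ be the radius of the largest open disk around $0$ on which it is. Then $r_0 > 0$, since $R(0) = 1$. Suppose that $r_0 < 1$, and take $0 < r < r_0 < r_1 < 1$. The functions $R_{n,n}(z)^{-1}$ are holomorphic in the unit disk. On the circle $\abs{z} = r$ they converge uniformly to $R(z)^{-1}$, and on the circle $\abs{z} = r_1$ they are bounded by $C(r_1)^n$. By Hadamard's three circles theorem and \eqref{Tail}, on the circle $\abs{z} = r_0$,
\[
\norm{R_{n,n}(z)^{-1}} \norm{R(z) - R_{n,n}(z)} = O \bigl( C(r_1)^{\eta n} r_1^n \bigr),
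\qquad
\eta = \frac{\log(r_0/r)}{\log(r_1/r)}.
\]
Choose $r$ so close to $r_0$ that $C(r_1)^\eta r_1 < 1$. Then $R(z)$ is invertible for $\abs{z} = r_0$, and so on a larger disk. This contradiction proves the claim.

It follows that $\norm{R_{n,m}(q)^{-1}}$ is bounded when $\min(n,m)$ is large, and by \eqref{Exponential} it is bounded for the remaining $n, m$ too. Let $\kappa$ bound the $\ell^1$-norms of all $R_{n,m}(q)^{\pm 1}$. On $\F_n \otimes \F_m$, $R_{n,m}(q)$ is the positive operator whose quadratic form is $\ip{\cdot}{P_{n+m} \cdot}$. Its spectrum is the same as on $H^{\otimes (n+m)}$, and so lies in $[\kappa^{-1}, \kappa]$.
\end{proof}

\subsection{Normally ordered operators}
Let $L_n : H^{\otimes n} \otimes \F \rightarrow \F$ be the concatenation map, and $L = L_1$. It is bounded and bounded below, with range $\F_{\geq n} = \bigoplus_{j \geq n} \F_j$. For a bounded operator $K : H^{\otimes n} \rightarrow H^{\otimes m}$, define
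\[
\Pi(K) = L_m (K \otimes 1) L_n^\ast.
\]
We say that $K$ has $n$ inputs and $m$ outputs, and that $\Pi(K)$ has \emph{degree} $m+n$. For example,
\[
\Pi \bigl( |h_1 \otimes \ldots \otimes h_m \rangle \langle k_1 \otimes \ldots \otimes k_n| \bigr)
= a^\ast(h_1) \ldots a^\ast(h_m) a(k_n) \ldots a(k_1).
\]
For an operator $T$ on $H$, $\Pi(T)$ is the gauge operator $p(T)$ of \cite{AnsQCum}. Note that $\sum a^\ast(h_i) a(h_i) \leq L L^\ast$ for any orthonormal family $\set{h_i}$.

Repeated use of \eqref{qCCR} gives the product formula
\begin{equation}
\label{Product}
\Pi(K) \Pi(K') = \sum_\mu q^{c(\mu)} \Pi(K \circ_\mu K').
\end{equation}
Here $\mu$ runs over the partial matchings of the inputs of $K$ with the outputs of $K'$, the operator $K \circ_\mu K'$ is the composition along the matched factors, and the integer $c(\mu)$ depends only on $\mu$. Indeed, this is the usual normal ordering for the monomials above, and both sides are separately weakly continuous on bounded sets. We will use the two extreme terms.
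\begin{itemize}
\item[(P1)]
The term of highest degree is a power of $q$ times $\Pi((K \otimes K') \tau)$, where the permutation $\tau$ depends only on the numbers of inputs.
\item[(P2)]
Let $K$ act on $H^{\otimes j}$, and let $K'$ have $m \geq j$ outputs. Put $R^{(i)} = 1^{\otimes (i-1)} \otimes R_{m-i+1}(q)$. Then the part of lowest degree is
\[
\Pi \bigl( (K \otimes 1) R^{(j)} \ldots R^{(1)} K' \bigr).
\]
\end{itemize}
To check (P2), restrict both sides of \eqref{Product} to $\F_n$, where $n$ is the number of inputs of $K'$. The terms of higher degree vanish there, $\Pi(K')$ becomes $K' P_n$, and $L_j^\ast$ acts on $\F_m$ as $R^{(j)} \ldots R^{(1)}$.

Finally, suppose that $K$ is supported on a subspace $H_0$, that is, it equals its compression to the tensor powers of $H_0$. If $h \perp H_0$, then by \eqref{qCCR}, for any bounded operator $Z$ on $\F$,
\begin{equation}
\label{Pass}
a(h) \, L_m (K \otimes Z) L_n^\ast \, a^\ast(h) = q^{m+n} L_m \bigl( K \otimes a(h) Z a^\ast(h) \bigr) L_n^\ast.
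\end{equation}

\section{Toeplitz algebras with coefficients}
\label{Sec:Toeplitz}

\begin{Defn}
Let $B$ be a $C^\ast$-algebra of operators on $H$, possibly non-unital or zero, and let $V \subset H$ be a closed invariant subspace. A \emph{diagram} is an operator from $H^{\otimes n}$ to $H^{\otimes m}$ of the form
\[
\sigma \bigl( T_1 \otimes \ldots \otimes T_r \otimes |h_1 \otimes \ldots \otimes h_{m-r} \rangle \langle k_1 \otimes \ldots \otimes k_{n-r}| \bigr) \tau,
\]
with permutations $\sigma, \tau$, \emph{labels} $T_i \in B$, and vectors $h_i, k_i \in V$. Let $\mc{K}_{m,n}(V,B)$ be the closed span of these diagrams, with $\mc{K}_{0,0} = \mf{C}$. Let $\T(V,B)$ be the closed span of all the spaces $\Pi(\mc{K}_{m,n}(V,B))$.
\end{Defn}

By \eqref{Product}, $\T(V,B)$ is a unital $C^\ast$-algebra. Note that $\T(V,B)$ depends only on $V$ and $B + \mf{K}(V)$, where $\mf{K}(V)$ denotes the compact operators supported on $V$.

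We will use two general facts. The first is Voiculescu's theorem \cite{Voiculescu}. Let $\pi, \pi'$ be faithful unital representations of a separable $C^\ast$-algebra whose ranges contain no non-zero compact operators. Then there are unitaries $U_i$ such that for each $T$, the operators $U_i \pi(T) U_i^\ast - \pi'(T)$ are compact and tend to $0$ in norm. The second concerns the class of separable nuclear $C^\ast$-algebras satisfying the UCT. It contains the AF algebras and is closed under inductive limits, crossed products by $\mf{Z}$, full corners, and homotopy equivalence of separable nuclear algebras \cite[Sections 22, 23]{Blackadar}.

\subsection{Change of coefficients}
Fix $k \geq 1$ and a separable commutative $C^\ast$-algebra $B$. For a possibly degenerate representation $\rho$ of $B$ on $H_\rho$, let $B$ act on $\mf{C}^k \oplus H_\rho$ by $0 \oplus \rho$. A formal linear combination $x$ of diagrams, with labels in $B$ and vectors in $\mf{C}^k$, then defines an operator $x_\rho \in \T(\mf{C}^k, 0 \oplus \rho(B))$. Call $\rho$ \emph{ample} if it is faithful and its range contains no non-zero compact operators.

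\begin{Lemma}
\label{Lemma:Functor}
If $\pi$ is ample, then $\norm{x_\rho} \leq \norm{x_\pi}$ for every $\rho$. So the algebra $\T_k(B) = \T(\mf{C}^k, 0 \oplus \pi(B))$ does not depend on the ample representation $\pi$.

A completely positive contraction $\psi : B \rightarrow B'$, applied to all labels, induces a unital completely positive map $\T_k(\psi) : \T_k(B) \rightarrow \T_k(B')$. It is a $\ast$-homomorphism if $\psi$ is, and it depends continuously on $\psi$ in the point-norm topology.
\end{Lemma}

\begin{proof}
For a subspace $H' \subset H_\rho$, compressing $x_\rho$ to $\F(\mf{C}^k \oplus H')$ amounts to compressing each label to $H'$. In particular $\norm{x_\rho} \leq \norm{x_{\pi \oplus 0 \oplus \rho}}$, where $0$ is the zero representation on $\ell^2$. A unitary between one-particle spaces induces a unitary between Fock spaces, and $x_\rho$ is norm continuous in its labels. So Voiculescu's theorem, applied to $B$ with a unit adjoined, gives $\norm{x_{\pi \oplus 0 \oplus \rho}} = \norm{x_{\pi \oplus 0}}$.

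Now put $H = \mf{C}^k \oplus H_\pi$, and let $\mc{M} \subset \F(H \oplus \ell^2)$ be the common kernel of the operators $a(h)$, $h \in H$. By \eqref{qCCR}, concatenation $\F(H) \otimes \mc{M} \rightarrow \F(H \oplus \ell^2)$ is isometric. It is onto by induction on the length of a tensor, since $\mc{M}$ is graded and $\mc{M}^\perp$ is spanned by the ranges of the $a^\ast(h)$. It carries $a^\ast(h) \otimes 1$ to $a^\ast(h)$. Taking weak limits, it carries $x_\pi \otimes 1$ to $x_{\pi \oplus 0}$. This proves the inequality.

By \eqref{Product}, $x_\pi \mapsto x_\rho$ extends to a $\ast$-homomorphism. Let $\pi'$ be an ample representation of $B'$. By Stinespring's theorem, $\pi' \circ \psi$ is a compression of a representation $\rho$ of $B$. Then $\T_k(\psi)$ is the map $x_\pi \mapsto x_\rho$ followed by a compression, and no compression is needed if $\psi$ is a $\ast$-homomorphism. Continuity in $\psi$ holds on diagrams, and extends because the maps are contractive.
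\end{proof}

\subsection{Finite-dimensional coefficients}
Let $B = \mf{C}^d$, $d \geq 0$, act on the second summand of $H = \mf{C}^k \oplus (\mf{C}^d \otimes \ell^2)$. Then
\[
\mc{A}_n = \mc{K}_{n,n}(\mf{C}^k, B) = \mathrm{span} \bigl( \Sym(n) \cdot (M_k \oplus B)^{\otimes n} \bigr)
\]
is a finite-dimensional algebra containing $1$ and $P_n$. So it is a $C^\ast$-algebra both on $H^{\otimes n}$ and on $\F_n$. Projections in $\mc{A}_n$ are understood in the first sense. The projection $z_n = 1_B^{\otimes n}$ is central, and
\[
W_n = z_n \mc{A}_n \cong B^{\otimes n} \rtimes \Sym(n), \qquad W_0 = \mf{C}.
\]
For a projection $y \in \mc{A}_n$, the positive operator $\Pi(y)$ has the closed range $L_n(\ran y \otimes \F)$. So its support projection $p_y$ belongs to $C^\ast(\Pi(y))$.

\begin{Prop}
\label{Prop:Core}
The closed span $\T^0$ of the spaces $\Pi(\mc{A}_n)$ is an AF algebra. The map $[y] \mapsto [p_y]$ is an isomorphism from $\bigoplus_{n \geq 0} K_0(\mc{A}_n)$ onto $K_0(\T^0)$.
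\end{Prop}

\begin{proof}
Each $x \in \T^0$ preserves $\F_n$, and its restriction $x_n$ lies in $\mc{A}_n$. Let $J_N : \F_N \otimes \F \rightarrow \F_{\geq N}$ be the concatenation map. By Lemma~\ref{Lemma:Concatenation}, $\norm{J_N^{\pm 1}} \leq \kappa^{1/2}$. First we show that
\begin{equation}
\label{Local}
\lim_{N \rightarrow \infty} \norm{x J_N - J_N (x_N \otimes 1)} = 0.
\end{equation}
An annihilation operator removes either one of the first $N$ factors or a later one. That is,
\[
L^\ast J_N = (1 \otimes J_{N-1}) (L^\ast \otimes 1) + q^N (1 \otimes J_N) (\mathrm{flip} \otimes 1) (1 \otimes L^\ast),
\]
where the flip is the unitary $\F_N \otimes H \rightarrow H \otimes \F_N$. Iterating, for fixed $j$,
\[
L_j^\ast J_N = (1 \otimes J_{N-j}) (L_j^\ast \otimes 1) + O(\abs{q}^N).
\]
Multiplying by $L_j (K \otimes 1)$, with $K \in \mc{A}_j$, gives \eqref{Local} for $x = \Pi(K)$. The general case follows by density.

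For $K \in \mc{A}_n$, let $\iota_n(K)$ act as $K$ on the first $n$ factors of $\F_{\geq n}$, and as zero on shorter tensors. Then $\iota_n(K) = \Pi(K) (L_n L_n^\ast)^{-1} \in \T^0$, the inverse being taken on $\F_{\geq n}$. The spaces
\[
\mc{E}_N = \iota_0(\mc{A}_0) + \ldots + \iota_N(\mc{A}_N)
\]
form an increasing sequence of finite-dimensional unital subalgebras, not necessarily self-adjoint. Restriction to $\F_0 \oplus \ldots \oplus \F_N$ maps $\mc{E}_N$ isomorphically onto $\mc{A}_0 \oplus \ldots \oplus \mc{A}_N$. The element of $\mc{E}_N$ with the same restriction as $x$ acts on $\F_{\geq N}$ as $J_N (x_N \otimes 1) J_N^{-1}$. By \eqref{Local}, these elements converge to $x$.

Thus $\bigcup \mc{E}_N$ is dense in $\T^0$, and all matrix algebras over it are closed under holomorphic functional calculus. Such a subalgebra has the same $K_0$ as its closure \cite[Section 5]{Blackadar}. Since $\mc{E}_N$ is a split extension of $\mc{E}_{N-1}$ by $\iota_N(\mc{A}_N)$, the maps $\iota_n$ induce an isomorphism $\bigoplus K_0(\mc{A}_n) \cong K_0(\T^0)$. The idempotent $\iota_n(y)$ has the same range as $p_y$, and so the same class.

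Finally, let $G_N$ be equal to $J_N J_N^\ast = \Pi(P_N^{-1})$ on $\F_{\geq N}$, and to $1$ on shorter tensors. Then $G_N \in \T^0$ has spectrum in $[\kappa^{-1}, \kappa]$, and $G_N^{-1/2} J_N$ is unitary. So $G_N^{-1/2} \mc{E}_N G_N^{1/2}$ is a finite-dimensional $C^\ast$-subalgebra of $\T^0$. Applying \eqref{Local} to $x$ and $x^\ast$ shows that $[x, G_N] \rightarrow 0$, and hence $[x, G_N^{1/2}] \rightarrow 0$. Therefore the distance from $x$ to these subalgebras tends to $0$. By Bratteli's local criterion \cite{Bratteli}, $\T^0$ is AF.
\end{proof}

\begin{Prop}
\label{Prop:Finite}
The algebra $\T = \T_k(\mf{C}^d)$ is nuclear and satisfies the UCT. Moreover $K_1(\T) = 0$, and $[y] \mapsto [p_y]$ gives an isomorphism
\[
\bigoplus_{n \geq 0} K_0(W_n) \cong K_0(\T).
\]
For any projection $y \in \mc{A}_n$, the class $[p_y] - [p_{z_n y}]$ lies in $\bigoplus_{j < n} K_0(W_j)$.
\end{Prop}

\begin{proof}
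The grading of $\F$ defines a circle action on $\T$ with fixed point algebra $\T^0$. Choose a unit vector $e \in \mf{C}^k$. By Lemma~\ref{Lemma:Powers}, $v = a^\ast(e) (a(e) a^\ast(e))^{-1/2}$ is an isometry in $\T$. An element $x$ which raises the grading by $j \geq 0$ equals $(x v^{\ast j}) v^j$, so $\T^0$ and $v$ generate $\T$. Also, $\alpha(x) = v x v^\ast$ maps $\T^0$ isomorphically onto its corner $v v^\ast \T^0 v v^\ast$.

For such an endomorphism, the crossed product $\T^0 \rtimes_\alpha \mf{N}$ is a full corner in the crossed product of $\varinjlim (\T^0, \alpha)$ by $\mf{Z}$, and the fixed point algebra of its dual action is $\T^0$ \cite{Cuntz,Stacey}. The canonical surjection onto $\T$ is equivariant and injective on $\T^0$, so it is an isomorphism. Since $\T^0$ is AF, $\T$ is nuclear and satisfies the UCT. By the Pimsner-Voiculescu sequence \cite[Section 10]{Blackadar}, $K_0(\T)$ and $K_1(\T)$ are the cokernel and the kernel of $1 - \alpha_\ast$ on $K_0(\T^0)$; passing to the inductive limit changes neither group.

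Let $E = |e \rangle \langle e|$. For a projection $y \in \mc{A}_n$, the operator $a^\ast(e) p_y v^\ast \in \T^0$ has closed range, and its polar decomposition shows that $\alpha_\ast [p_y] = [p_{E \otimes y}]$. The projection $E \otimes 1 \in \mc{A}_{n+1}$ has central support $1 - z_{n+1}$. Moreover,
\[
(E \otimes 1) \mc{A}_{n+1} (E \otimes 1) = E \otimes \mc{A}_n.
\]
To see this, note that a permutation which moves the first factor has the form $(1 \otimes \tau) \sigma_1 (1 \otimes \tau')$, and that
\[
(E \otimes 1) \sigma_1 (T \otimes T') (E \otimes 1) = E \otimes T E T'.
\]
It follows that $\alpha_\ast$ is injective, and
\[
K_0(\mc{A}_{n+1}) = \alpha_\ast K_0(\mc{A}_n) \oplus K_0(W_{n+1}).
\]
So $K_0(\T^0) = \bigoplus_{j, n \geq 0} \alpha_\ast^j K_0(W_n)$, and $\alpha_\ast$ acts as the shift in $j$. All the remaining statements follow.
\end{proof}

\subsection{Commutative coefficients}

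\begin{Prop}
\label{Prop:General}
Let $H$ be infinite-dimensional, and let $B$ be a commutative $C^\ast$-algebra on $H$ such that $B + \mf{C} 1$ contains no non-zero compact operators.
\begin{enumerate}
\item
$\T(H,B)$ is nuclear.
\item
Suppose that $B$ is separable, and is the closure of an increasing union of $C^\ast$-subalgebras $B_j$. Suppose also that the span $B_j^0$ of the projections in $B_j$ is finite-dimensional, and that $B_j^0 \subset B_j$ is a homotopy equivalence. Then $\T(H,B)$ satisfies the UCT, its $K_1$ is zero, and its $K_0$ is free abelian with a basis containing $[1]$. The rank is one if all $B_j^0$ are zero, and countably infinite otherwise.
\end{enumerate}
\end{Prop}

\begin{proof}
Nuclearity passes to closures of directed unions, so we may assume that $B$ is separable. Take a dense sequence of characters of $B + \mf{C} 1$, each repeated infinitely often. By Voiculescu's theorem, their direct sum is unitarily equivalent, modulo compact operators, to the given representation. Since $\T(H,B)$ depends only on $B + \mf{K}(H)$, we may assume that $B$ is diagonal in an orthonormal basis $\set{e_i}$.

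Let $V_k = \mathrm{span}(e_1, \ldots, e_k)$. The restriction $\pi_k$ of $B$ to $V_k^\perp$ is ample. For every $C^\ast$-subalgebra $C \subset B$ we therefore have
\[
\T(V_k, C) = \T(V_k, 0 \oplus \pi_k(C)) = \T_k(C).
\]
The algebras $\T(V_k, B)$ increase, and their union is dense in $\T(H,B)$.

The identity map of $B$ is a point-norm limit of compositions of completely positive contractions $B \rightarrow \mf{C}^d \rightarrow B$. By Lemma~\ref{Lemma:Functor}, the identity map of $\T_k(B)$ factors approximately, in the same sense, through the nuclear algebras $\T_k(\mf{C}^d)$. So $\T_k(B)$ is nuclear, which proves the first part.

For the second part, we may assume that $B_1 = 0$. By Lemma~\ref{Lemma:Functor}, each inclusion $\T(V_j, B_j^0) \subset \T(V_j, B_j)$ is a homotopy equivalence. So $\T(H,B) = \varinjlim \T(V_j, B_j)$ satisfies the UCT, has $K_1 = 0$, and has
\[
K_0(\T(H,B)) = \varinjlim K_0(\T(V_j, B_j^0)).
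\]
Factor the connecting maps as
\[
\T(V_j, B_j^0) \subset \T(V_{j+1}, B_j^0) \subset \T(V_{j+1}, B_{j+1}^0).
\]

The first two algebras have the same groups $K_0(W_n)$. Take a projection of $W_n$ and represent it by means of $\pi_j$. This gives a projection $y$ in the algebra $\mc{A}_n$ associated with $V_{j+1}$, and $z_n y$ is the same element of $W_n$ represented by means of $\pi_{j+1}$. By the last statement of Proposition~\ref{Prop:Finite}, the first inclusion therefore acts on each $K_0(W_n)$ as the identity modulo the preceding summands. So it is an isomorphism on $K_0$.

An inclusion of finite-dimensional commutative $C^\ast$-algebras has a $\ast$-homomorphic left inverse. So by Lemma~\ref{Lemma:Functor}, the second inclusion is split injective on $K_0$.

Thus $K_0(\T(H,B))$ is an increasing union of countable free abelian groups, each a direct summand of the next, starting with $\mf{Z} [1]$. So it is free, with a basis containing $[1]$. If $B_j^0 = 0$, the $j$'th group is $\mf{Z}[1]$. Otherwise all the $W_n$ are non-zero, and it has infinite rank.
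\end{proof}

\section{$C^\ast$-algebra of a $q$-L\'{e}vy process}
\label{Sec:Process}
Let $\nu \neq \delta_0$ be a compactly supported probability measure on $\mf{R}$, and let
\[
H = L^2(\mf{R}_+, dt) \otimes L^2(\mf{R}, d\nu(x)).
\]
We identify bounded functions with multiplication operators. For a bounded real $f \in H$, put $X(f) = s(f) + p(xf)$. The $q$-L\'{e}vy process of \cite{AnsLevy} and its centered diagonal measures are
\[
X(t) = X(\chf{[0,t)} \otimes 1), \qquad Y_k(t) = X(\chf{[0,t)} \otimes x^{k-1}).
\]

\begin{Defn}
For a dense subset $\Theta \subset \mf{R}_+$, let $\A_\Theta$ be the unital $C^\ast$-algebra generated by $\set{X(t) : t \in \Theta}$. Let $\A_c$ be the one generated by the integrals $\int g \,dX = X(g \otimes 1)$, for real $g \in C_c([0, \infty))$.
\end{Defn}

Below, $\A$ is any one of these algebras, and $\mc{G}$ is the corresponding algebra of test functions: the span of $\set{\chf{[0,t)} : t \in \Theta}$, or $C_c([0, \infty))$. Let $B$ be the $C^\ast$-algebra generated by the operators $g \otimes x$, $g \in \mc{G}$. With $\Sigma = \supp \nu \cup \set{0}$, and $\overline{\mc{G}}$ the uniform closure,
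\[
B = \overline{\mathrm{span}} \set{g \otimes x^k : g \in \mc{G}, \ k \geq 1} \cong \overline{\mc{G}} \otimes C_0(\Sigma \setminus \set{0}).
\]
Let $V = \overline{BH}$. It consists of the functions which vanish at $x = 0$, so $V = H$ exactly when $\nu(\set{0}) = 0$.

\begin{Lemma}
\label{Lemma:Average}
Choose real $g_i \in \mc{G}$ with $\norm{g_i}_2 = 1$, $\norm{g_i}_\infty \leq 1$, and disjoint supports tending to infinity. Let $X_i = X(g_i \otimes 1)$. Then for $K \in \mc{K}_{m,n}(H,B)$, in norm,
\[
\lim_{N \rightarrow \infty} \frac{1}{N} \sum_{i=1}^N X_i \Pi(K) X_i = q^{m+n} \Pi(K).
\]
Consequently, if a finite sum of such operators $\Pi(K)$ lies in $\A$, then so does its part of each degree.
\end{Lemma}

\begin{proof}
The $X_i$ are uniformly bounded. So we may assume that $K$ is supported on a bounded time interval and, discarding finitely many $i$, that every $g_i$ vanishes on this interval. Put $a_i = a(g_i \otimes 1)$, $T_i = g_i \otimes x$, and $w_i = a_i + p(T_i)$. Then $X_i = a_i^\ast + w_i = a_i + w_i^\ast$, and
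\[
\sum_i w_i^\ast w_i \leq 2 L L^\ast + 2 \norm{L}^2 L \Bigl( \sum_i T_i^2 \otimes 1 \Bigr) L^\ast
\]
is bounded. For $Z = \Pi(K)$,
\[
X_i Z X_i = a_i Z a_i^\ast + a_i Z w_i + w_i^\ast Z X_i.
\]
By the Cauchy-Schwarz inequality, the sums of the last two terms over $i \leq N$ have norm $O(\sqrt{N})$. For the first term, use \eqref{Pass} and
\[
\frac{1}{N} \sum_{i=1}^N a_i a_i^\ast = 1 + \frac{q}{N} \sum_{i=1}^N a_i^\ast a_i \rightarrow 1.
\]
This proves the limit formula. Now suppose that $\sum_d Z_d \in \A$, with $Z_d$ of degree $d$. Then $\sum_d q^{jd} Z_d \in \A$ for all $j$. Since the numbers $q^d$ are distinct, each $Z_d$ is in $\A$.
\end{proof}

\begin{Remark}
The average of $X(f)$ is $q \, s(f) + q^2 p(xf)$. The second quantization $\Gamma_q(q)$, which appears in a similar role in Section 4 of \cite{AnsLevy}, sends $X(f)$ to $q X(f)$. These two operators agree on the vacuum vector, but they are not equal, and the next proof uses their difference.
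\end{Remark}

\begin{Prop}
\label{Prop:Generators}
$\A$ is generated by $\T(V,B)$ and the operators $s(\xi)$ for real $\xi \in V^\perp$. In particular $\A \subset \T(H,B)$, with equality if $\nu(\set{0}) = 0$. Also, $Y_k(t) \in \A_\Theta$ for all $k$ and all $t \in \Theta$.
\end{Prop}

\begin{proof}
The generators of $\A$ clearly lie in the algebra described. Conversely, by Lemma~\ref{Lemma:Average}, $\A$ contains $s(g \otimes 1)$ and $p(g \otimes x)$ for real $g \in \mc{G}$. The part of degree two of $p(T) p(T')$ is $p(T T')$, and the part of degree one of $p(T) s(\xi)$ is $a^\ast(T \xi)$. So $\A$ contains $p(B)$ and all $a^\ast(g \otimes x^k)$ with $k \geq 1$. By density it contains $a^\ast(h)$ for all $h \in V$. Subtracting, it contains $s(g \otimes \chf{\set{0}})$, and so $s(\xi)$ for all real $\xi \in V^\perp$.

It remains to show that the closed subspace
\[
\mc{N}_{m,n} = \set{K \in \mc{K}_{m,n}(V,B) : \Pi(K) \in \A}
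\]
is all of $\mc{K}_{m,n}(V,B)$. We claim that if $B^{\otimes j} \subset \mc{N}_{j,j}$ for all $1 \leq j < m$, then $\mc{N}_{m,n}$ is invariant under left multiplication by $\Sym(m)$.

Let $\set{u_\beta}$ be an approximate unit of $B$. Since $V = \overline{BH}$, we have $(u_\beta^{\otimes j} \otimes 1) K \rightarrow K$ in norm for every $K \in \mc{K}_{m,n}(V,B)$. Take $K \in \mc{N}_{m,n}$ and $j < m$. Apply Lemma~\ref{Lemma:Average} and (P2) to $\Pi(u_\beta^{\otimes j}) \Pi(K)$, and pass to the limit. This gives
\[
R^{(j)} \ldots R^{(1)} K \in \mc{N}_{m,n}.
\]
The elements of the group algebra of $\Sym(m)$ which preserve $\mc{N}_{m,n}$ form a finite-dimensional unital subalgebra, which is therefore closed under inverses. So it contains each of the invertible elements $R^{(1)}, \ldots, R^{(m-1)}$, as well as $R^{(m)} = 1$. Since
\[
R^{(j)} = 1 + q \sigma_j R^{(j+1)}
\]
and $q \neq 0$, it contains every $\sigma_j$. This proves the claim.

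By (P1), the part of highest degree of $p(T_1) \ldots p(T_m)$ is a non-zero multiple of $\Pi((T_1 \otimes \ldots \otimes T_m) \tau)$, for a fixed permutation $\tau$. Using the claim, we get $B^{\otimes m} \subset \mc{N}_{m,m}$ by induction on $m$. Hence every $\mc{N}_{m,n}$ is invariant under permutations on the left and, taking adjoints, on the right. But up to such permutations, every diagram $K$ satisfies
\[
\Pi(K) = a^\ast(h_1) \ldots a^\ast(h_{m-r}) \, \Pi(T_1 \otimes \ldots \otimes T_r) \, a(k_{n-r}) \ldots a(k_1) \in \A. \qedhere
\]
\end{proof}

A unital $C^\ast$-algebra other than $\mf{C}$ is simple and purely infinite if and only if for each non-zero $Z \geq 0$ there is a $y$ with $y^\ast Z y$ invertible. We obtain $y$ from a high power of a creation operator. Powers of Wick operators play a related role in \cite{KLW}.

\begin{Prop}
\label{Prop:Infinite}
$\A$ is simple and purely infinite. The vacuum vector is cyclic but not separating for it.
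\end{Prop}

\begin{proof}
$\Omega$ is cyclic because $\A$ contains $s(\xi)$ for all real $\xi \in H$. It is not separating because $p(T) \Omega = 0$ for $T \in B$.

Let $Z \in \A$ be positive and non-zero. By cyclicity, after replacing $Z$ by some $w^\ast Z w$ we may assume that $\phi(Z) = 1$. Given $\eps > 0$, choose a finite sum $Z' = 1 + \sum_l \Pi(K_l)$ with $\norm{Z - Z'} < \eps$, where each $\Pi(K_l)$ has positive degree and all the $K_l$ are supported on a bounded time interval. Let $h \in V$ be a unit vector supported at later times, and put $y_k = (1-q)^{k/2} a^\ast(h)^k \in \A$.

By Lemma~\ref{Lemma:Powers}, $c \leq y_k^\ast y_k \leq C$, with positive constants depending only on $q$. By \eqref{Pass}, if $K_l$ has $n$ inputs and $m$ outputs,
\[
y_k^\ast \Pi(K_l) y_k = q^{k(m+n)} L_m (K_l \otimes y_k^\ast y_k) L_n^\ast \rightarrow 0.
\]
So $\limsup_k \norm{y_k^\ast Z y_k - y_k^\ast y_k} \leq C \eps$. If $\eps < c/C$, then $y_k^\ast Z y_k$ is invertible for large $k$.
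\end{proof}

\begin{Prop}
\label{Prop:Gaussian}
If $\nu(\set{0}) > 0$, then $\A$ is not nuclear.
\end{Prop}

\begin{proof}
Let $M$ be the $q$-Gaussian von Neumann algebra on $\F(V^\perp)$, generated by the $s(\xi)$ for real $\xi \in V^\perp$. We use the following facts from \cite{BKS,Nou}. The commutant of $M$ is generated by the right field operators $s^r(\xi)$, which are defined by tensoring on the right. The map $s(\xi) \mapsto s(\xi)$ extends to a normal embedding of $M$ into the operators on $\F(H)$. Finally, $M$ is not injective, since $V^\perp$ is infinite-dimensional.

On $\F(H)$, the operator $s^r(\xi)$ commutes with $s(\eta)$ for real $\eta$. If $\xi \in V^\perp$, it also commutes with $a(h)$ and $a^\ast(h)$ for $h \in V$. Since $B$ vanishes on $V^\perp$, $\T(V,B)$ lies in the von Neumann algebra generated by the latter operators. So by Proposition~\ref{Prop:Generators}, $s^r(\xi)$ commutes with $\A''$. Hence compression to $\F(V^\perp)$ maps $\A''$ into $M$, and it is a left inverse of the embedding $M \rightarrow \A''$. If $\A$ were nuclear, then $\A''$ would be injective, and so would $M$.
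\end{proof}

A Kirchberg algebra is a separable, nuclear, simple, purely infinite $C^\ast$-algebra. By the Kirchberg-Phillips theorem \cite[Theorem 4.2.4]{Phillips}, unital Kirchberg algebras satisfying the UCT are classified by the invariant $(K_0, [1], K_1)$. For $\mc{O}_\infty$ this invariant is $(\mf{Z}, 1, 0)$. Denote by $\mc{Q}$ the algebra with the invariant $(\bigoplus_{\mf{N}} \mf{Z}, (1, 0, 0, \ldots), 0)$.

\begin{Thm}
\label{Thm:Main}
Let $0 < \abs{q} < 1$, and let $\nu \neq \delta_0$ be a compactly supported probability measure. Let $\A$ be either $\A_c$ or $\A_\Theta$, for any dense $\Theta \subset \mf{R}_+$.
\begin{enumerate}
\item
$\A$ is simple, purely infinite and exact.
\item
$\A$ is nuclear if and only if $\nu(\set{0}) = 0$.
\item
If $\nu(\set{0}) = 0$ and $\Theta$ is countable, then
\[
\A_\Theta \cong
\begin{cases}
\mc{O}_\infty & \text{if } \supp \nu \cup \set{0} \text{ is an interval}, \\
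\mc{Q} & \text{otherwise}.
\end{cases}
\]
\item
If $\nu(\set{0}) = 0$, then $\A_c \cong \mc{O}_\infty$.
\end{enumerate}
\end{Thm}

\begin{proof}
The measure $dt \otimes \nu$ has no atoms, so $B + \mf{C} 1$ contains no non-zero compact operators. By Proposition~\ref{Prop:General}, $\T(H,B)$ is nuclear, and so its subalgebra $\A$ is exact. The first two parts now follow from Propositions~\ref{Prop:Generators}, \ref{Prop:Infinite} and \ref{Prop:Gaussian}.

In the last two parts, $\A = \T(H,B)$ is a Kirchberg algebra, and it remains to apply the second part of Proposition~\ref{Prop:General}. For $\A_c$, the algebra $B = C_0([0,\infty)) \otimes C_0(\Sigma \setminus \set{0})$ is contractible. So we may take $B_j = B$ and $B_j^0 = 0$.

For $\A_\Theta$, write $\mc{G}$ as an increasing union of finite-dimensional $\ast$-algebras $\mc{G}_j$. Enumerate the gaps $(\alpha_i, \beta_i)$ of $\Sigma$, that is, the bounded components of its complement. Put
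\[
C_j = \set{f \in C(\Sigma) : f(\alpha_i) = f(\beta_i) \text{ for all } i > j}.
\]
Two points of $\Sigma$ either have a gap between them, or bound an interval contained in $\Sigma$. In both cases some $C_j$ separates them. So $\bigcup C_j$ is dense in $C(\Sigma)$.

The first $j$ gaps cut $\Sigma$ into finitely many pieces, and $C_j$ is the corresponding direct sum. Extend functions by constants across the other gaps. Then each summand becomes the algebra of those continuous functions on a compact interval which are constant on certain closed subintervals. This algebra is preserved by the maps $f \mapsto f(\min(\cdot, c))$, so the classes of points it does not separate are intervals. Its spectrum is thus a monotone image of an interval, and so is an arc or a point.

Now let $B_j = \mc{G}_j \otimes \set{f \in C_j : f(0) = 0}$. The union of these algebras is dense in $B$. The condition $f(0) = 0$ makes the summand containing $0$ contractible, and every other summand of $C_j$ deformation retracts onto its scalars. So the hypothesis of Proposition~\ref{Prop:General} holds. All the $B_j^0$ vanish exactly when $\Sigma$ has no gaps.
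\end{proof}

\begin{Cor}
Consider two of the algebras in parts (3) and (4), possibly with different $q$ and $\nu$. If they are isomorphic, then they are conjugate by a unitary between the Fock spaces which preserves the vacuum vector.
\end{Cor}

\begin{proof}
Both algebras contain all the $a(h)$, whose common kernel is spanned by the cyclic vector $\Omega$. So they act irreducibly, and their vacuum states are pure. The automorphisms of a separable simple $C^\ast$-algebra act transitively on its pure states \cite{KOS}. So the isomorphism can be chosen to preserve the vacuum state, and the result follows from uniqueness of the GNS representation.
\end{proof}

\begin{Ex}
Let $q \neq 0$. For the $q$-Poisson process, $\nu = \delta_1$. Its values at rational times generate $\mc{Q}$, while its integrals against continuous functions generate $\mc{O}_\infty$. If $\nu$ is the uniform distribution on $[0,1]$, both algebras are $\mc{O}_\infty$.
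\end{Ex}

\begin{Remark}[Limits of the classification]
The hypotheses $q \neq 0$ and $\nu \neq \delta_0$ are necessary, since without them the vacuum state is a trace. Two isomorphism questions are not settled here. For uncountable $\Theta$, the algebra $\A_\Theta$ is not separable, because the operators $p(\chf{[0,t)} \otimes x)$ are uniformly separated. If $\nu(\set{0}) = 0$, it is a directed union of copies of the algebra in part (3), but the classification theorem does not apply to it. If $\nu(\set{0}) > 0$, we do not know whether $\A$ determines $q$. The $q$-Gaussian von Neumann algebra in the proof of Proposition~\ref{Prop:Gaussian} does \cite{DingYang}.
\end{Remark}

\appendix

\section{Traces on a finite time interval}
We keep the assumptions $q \neq 0$ and $\nu \neq \delta_0$. For $0 < t < \infty$, let $\A_\Delta(t)$ be the unital $C^\ast$-algebra generated by $\set{Y_k(s) : k \geq 1, \ s \leq t}$. These algebras are the norm closed version of the filtration in \cite{AnsLevy}. Let $H(t) = L^2([0,t)) \otimes L^2(\nu)$, and
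\[
\lambda = t \int_{\mf{R}} \frac{d\nu(x)}{x^2} \in (0, \infty].
\]
Thus $\lambda$ is finite exactly for compound Poisson processes, and then it is the total jump intensity up to time $t$.

\begin{Thm}
$\A_\Delta(t)$ has a tracial state if and only if $\lambda \leq 1/(1-q)$. In that case it has a character.
\end{Thm}

\begin{proof}
To rule out a trace, it suffices to find a sequence $y_j$ in the algebra with $y_j^\ast y_j \geq c > 0$ and $\sum y_j y_j^\ast$ bounded. These conditions hold for
\begin{equation}
\label{No-trace}
y_j = a^\ast(h_j) \, b, \qquad \set{h_j} \text{ orthonormal}, \quad b \text{ invertible}.
\end{equation}

First let $\lambda = \infty$. Approximating the functions $(\abs{x} + \delta)^{-1}$, we find real polynomials $P$ with $\abs{x P} \leq 1$ on $\supp \nu$ and arbitrarily large norm in $L^2(\nu)$. So for disjoint intervals $I_i \subset [t/2, t)$, there are unit vectors $f_i = \chf{I_i} \otimes P_i$ with $\abs{x f_i} \leq 1$. The proof of Lemma~\ref{Lemma:Average} applies with $X_i = X(f_i) \in \A_\Delta(t)$, for diagrams supported on $[0, t/2)$. As at the start of the proof of Proposition~\ref{Prop:Generators}, we get $a^\ast(\chf{I} \otimes x) \in \A_\Delta(t)$ for all intervals $I \subset [0, t/2)$. This gives \eqref{No-trace} with $b = 1$.

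From now on let $\lambda < \infty$. The vector $u = \chf{[0,t)} \otimes x^{-1}$ has $\norm{u}^2 = \lambda$; put $e = u / \sqrt{\lambda}$. Define $D, D' : \F \rightarrow H \otimes \F$ and $b(h)$ by
\[
D \psi = L^\ast \psi + u \otimes \psi, \qquad
D' \psi = L^\ast \psi + q^{-1} u \otimes \psi, \qquad
b(h) = a(h) + \ip{h}{u}.
\]
Let $\mc{P}$ be the real span of the functions $\chf{[0,s)} \otimes x^k$, $s \leq t$, $k \geq 1$. Then $\A_\Delta(t)$ is generated by $1$ and the operators
\[
D^\ast (T \otimes 1) D = X(Tu) + \ip{u}{Tu}, \qquad T \in \mc{P}.
\]

Suppose that $\lambda \leq 1/(1-q)$. For $\abs{z}^2 < 1/(1-q)$, the series $\psi_z = \sum_n z^n e^{\otimes n} / \norm{e^{\otimes n}}^2$ converges in $\F$, and $D \psi_z = (z + \sqrt{\lambda}) \, e \otimes \psi_z$. Let $z \rightarrow -\sqrt{\lambda}$. Any limit point of the normalized vector states vanishes on the squares of the self-adjoint generators above. So it is a character.

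Suppose now that $\lambda > 1/(1-q)$. By Lemma~\ref{Lemma:Powers}, the spectral radius of $a(e)$ is $(1-q)^{-1/2}$. So $b(u) = \sqrt{\lambda} \, (a(e) + \sqrt{\lambda})$ is invertible. We will show that
\begin{equation}
\label{Quadratic}
b(Tu)^\ast b(Su) \in \A_\Delta(t) \qquad \text{for } T, S \in \mc{P}.
\end{equation}
Since $\mc{P} u$ is total in $H(t)$, it follows that $a^\ast(h) b(u) \in \A_\Delta(t)$ for all $h \in H(t)$ orthogonal to $u$. This gives \eqref{No-trace}.

By \eqref{qCCR},
\[
D D^\ast = 1 + q (1 \otimes D')^\ast (\sigma_1 \otimes 1) (1 \otimes D') + (1 - q^{-1}) \, |u \rangle \langle u| \otimes 1.
\]
Divide $[0,t)$ into $n$ equal intervals, with corresponding projections $Q_i$ on $H$. Put $T_i = Q_i T$, $S_j = Q_j S$, and $D_2 = (1 \otimes D') D$. For $i \neq j$, the algebra contains
\[
x_{ij} = D^\ast (T_i \otimes 1) D D^\ast (S_j \otimes 1) D = A_{ij} + U_{ij},
\]
where
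\[
A_{ij} = q D_2^\ast \bigl( (T_i \otimes S_j) \sigma_1 \otimes 1 \bigr) D_2,
\qquad
U_{ij} = (1 - q^{-1}) \, b(T_i u)^\ast b(S_j u).
\]
Note that $\norm{U_{ij}} = O(1/n)$, also for $i = j$. We remove the terms $A_{ij}$ by functional calculus.

Let $r_i$ and $r_{ij}$ be the range projections of $D^\ast (Q_i \otimes 1)$ and $D_2^\ast (Q_i \otimes Q_j \otimes 1)$. Then
\[
r_{ij} \leq r_i, \qquad A_{ij} = r_{ij} A_{ij} r_{ji}, \qquad U_{ij} = r_i U_{ij} r_j.
\]
On the ranges of $Q_i \otimes 1$ and $Q_i \otimes Q_j \otimes 1$, the operators $D^\ast$ and $D_2^\ast$ differ from $L$ and $L_2$ by $O(n^{-1/2})$. So for large $n$ they are uniformly bounded below there. Hence
\[
r_i \leq C D^\ast (Q_i \otimes 1) D, \qquad r_{ij} \leq C D_2^\ast (Q_i \otimes Q_j \otimes 1) D_2,
\]
and the sums $\sum_i r_i$ and $\sum_{i,j} r_{ij}$ are bounded independently of $n$.

For $\eps > 0$, let $\theta(x) = \eps^2 x (\eps^2 + x^\ast x)^{-1}$, so that $\norm{\theta(x)} \leq \eps$. With $\hat{x} = \left( \begin{smallmatrix} 0 & x \\ x^\ast & 0 \end{smallmatrix} \right)$, the operator $\theta(x)$ is the upper right entry of the real part of $\eps^2 (\hat{x} + \mathrm{i} \eps)^{-1}$. Drop the indices and put $\rho = (\hat{A} + \mathrm{i} \eps)^{-1}$. The resolvent identity gives
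\[
\eps^2 (\hat{A} + \hat{U} + \mathrm{i} \eps)^{-1}
= \eps^2 \rho + (1 - \hat{A} \rho) \hat{U} (1 - \hat{A} \rho) + O(\norm{U}^2 / \eps).
\]
Here $\hat{A} \rho$ is a contraction supported on $r_{ij} \oplus r_{ji}$. Since also $\theta(x_{ij}) = r_i \theta(x_{ij}) r_j$, we obtain
\[
\theta(x_{ij}) - U_{ij} = r_{ij} \theta(A_{ij}) r_{ji} + r_{ij} Z_{ij} r_j + r_i Z'_{ij} r_{ji} + r_i Z''_{ij} r_j,
\]
where $Z_{ij}, Z'_{ij} = O(n^{-1})$ and $Z''_{ij} = O(n^{-2} \eps^{-1})$.

For any projections $e_\beta, f_\beta$, the Cauchy-Schwarz inequality gives
\[
\Bigl\Vert \sum e_\beta Z_\beta f_\beta \Bigr\Vert
\leq \Bigl\Vert \sum e_\beta \Bigr\Vert^{1/2} \Bigl\Vert \sum f_\beta \Bigr\Vert^{1/2} \max_\beta \norm{Z_\beta}.
\]
So the sums of the four terms over $i \neq j$ are $O(\eps)$, $O(n^{-1/2})$, $O(n^{-1/2})$ and $O(n^{-1} \eps^{-1})$, respectively. In the same way, $\sum_i U_{ii} = O(n^{-1})$. Therefore
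\[
\sum_{i \neq j} \theta(x_{ij}) = (1 - q^{-1}) \, b(Tu)^\ast b(Su) + O \bigl( \eps + n^{-1/2} + n^{-1} \eps^{-1} \bigr).
\]
Letting $n \rightarrow \infty$ and then $\eps \rightarrow 0$ proves \eqref{Quadratic}.
\end{proof}

\end{document}
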